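# A weakly mixing, proximal, uniformly rigid system defined by two conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foryś, Huang, Li and Oprocha proved that there are completely scrambled systems which are weakly mixing, proximal and uniformly rigid. We give an explicit example with a one-page proof that uses no recursive construction and quotes no theorem of dynamics. We also give one short proof of their two theorems on invariant scrambled sets. As a by-product, we determine the sequences along which such an example can be uniformly rigid.

## 1. Introduction

A *system* $(X,f)$ is a continuous self-map of a compact metric space $(X,d)$. It is *non-trivial* if $X$ has more than one point. It is

- *transitive* if for all non-empty open $U,V$ there is $n\ge1$ with $f^nU\cap V\ne\emptyset$;
- *weakly mixing* if $f\times f$ is transitive;
- *uniformly rigid* if $f^{n_k}\to\mathrm{id}$ uniformly along some sequence $n_k\to\infty$;
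- *proximal* if every pair $(x,y)$ is proximal, that is, $\liminf_n d(f^nx,f^ny)=0$.

Let $S\subset X$ have at least two points, and let all pairs in $S$ be proximal. Then $S$ is *scrambled* if $\limsup_n d(f^nx,f^ny)>0$ for all distinct $x,y\in S$. It is *$\delta$-scrambled* if these upper limits are all at least $\delta$, and *strongly scrambled* if all these pairs are recurrent under $f\times f$. The system is *completely scrambled* if $X$ is scrambled. A set $S$ is *invariant* if $f(S)\subset S$, and *Mycielski* if it is a countable union of Cantor sets.

Foryś, Huang, Li and Oprocha [6] proved the following three theorems. The first answered a question left open by Huang and Ye [7].

**Theorem A.** *There is a completely scrambled system which is weakly mixing, proximal and uniformly rigid.*

**Theorem B.** *A non-trivial transitive system has a dense Mycielski invariant strongly scrambled set if and only if it has a fixed point.*

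**Theorem C.** *A non-trivial transitive system has a dense Mycielski invariant $\delta$-scrambled set for some $\delta>0$ if and only if it has a fixed point and is not uniformly rigid.*

### Previous proofs

There are two proofs of Theorem A in [6], and I know of no simpler one in the literature.

The first relies on the theory of Akin and Glasner [2]. It starts from an almost equicontinuous scattering system, whose existence rests on monothetic groups with the fixed point on compacta property. It then takes a weakly mixing action of the associated group and passes to a quotient.

The second modifies a construction of Katznelson and Weiss [8], developed in [1]. It defines three sequences of functions by recursion and takes the orbit closure of a limiting sequence. The verification takes six lemmas and three imported criteria, one for each dynamical property.

Later constructions give related results by longer arguments. Tower constructions yield weakly mixing proximal models of non-periodic ergodic systems [11], and weakly mixing uniformly rigid models of the rigid ones [5]. Graph covers yield a mixing completely scrambled system [4], which cannot be uniformly rigid.

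In [6], Theorems B and C are deduced from Mycielski's theorem [12]. A version of the sufficiency in Theorem B is due to Yuan and Lü [13]. Li, Lü and Xiao [10] derive stronger forms of both from a dynamical Kuratowski–Mycielski theorem.

### What is new

The main contribution is the proof of Theorem A in Section 2. We define the whole space at once by two conditions on pairs of coordinates. Uniform rigidity is immediate from the first condition. A single triangle inequality then supplies times $t_k$ that give proximality for odd $k$ and weak mixing for even $k$. Every property is checked from its definition.

Section 3 proves Theorems B and C together by one nested-ball construction. Section 4, which is not needed for Theorems A–C, shows that the same example works for every possible rigidity sequence. This answers Problem 1.3 of Donoso and Shao [5].

The ingredients have precedents. Obtaining uniform rigidity from Lipschitz functions and non-discrete invariant metrics on $\mathbb Z$ belongs to the circle of ideas in [8, 1, 2]. Forbidding certain differences in the support is the idea of the spacing shifts of Lau and Zame [9]. Our gluing step imitates the hypercyclicity criterion of linear dynamics, with a maximum in place of a sum. The simplification comes from choosing the forbidden differences in terms of the same metric as the Lipschitz condition.

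## 2. Proof of Theorem A

Write $\|t\|$ for the distance from $t$ to the nearest integer. Put $q_j=(j!)^2$ and

$$\rho(n)=\sup_{j\ge1}\ j\,\|n/q_j\|\qquad(n\in\mathbb Z).$$

Call $n$ *forbidden* if $\lfloor\sqrt{\rho(n)}\rfloor$ is odd. Let $X$ be the set of all $x\in[0,1]^{\mathbb Z}$ such that, for all $m,n\in\mathbb Z$,

$$|x(m)-x(n)|\le\rho(m-n),\tag{L}$$

$$x(m)\,x(n)=0\quad\text{if $m-n$ is forbidden.}\tag{S}$$

We use the product topology, given by the metric $d(x,y)=\sup_i2^{-|i|}|x(i)-y(i)|$. Both conditions are closed and translation invariant. So $X$ is compact, and the shift $(\sigma x)(i)=x(i+1)$ is a homeomorphism of $X$.

**Theorem 1.** *The system $(X,\sigma)$ is non-trivial, uniformly rigid, proximal, completely scrambled and weakly mixing.*

*Proof.* **The function $\rho$.** It is even and subadditive, and $0\le\rho(n)\le|n|$, because each term of the supremum has these properties. In particular $|\rho(m)-\rho(n)|\le\rho(m-n)$.

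We have $\rho(q_k)\le1/k$, since the terms with $j\le k$ vanish and $jq_k/q_j\le1/j$ for $j>k$. Also $\rho$ is unbounded, since $\rho(q_k/2)\ge k/2$ for $k\ge2$.

For $k\ge1$ let $t_k$ be the least positive integer with $\rho(t_k)\ge k^2+k$. Then $t_k\to\infty$. By minimality and $\rho(1)\le1$, we have $\rho(t_k)<k^2+k+1$. So $\rho(u)\le k$ implies $k^2\le\rho(t_k+u)<(k+1)^2$. Hence

$$\text{if }\rho(u)\le k,\text{ then }t_k+u\text{ is forbidden exactly when }k\text{ is odd.}\tag{$*$}$$

**Non-triviality.** For $r>0$ the function $\varphi_r=\max(r-\rho,0)$ satisfies (L). If $\varphi_{1/2}$ is positive at $m$ and $n$, then $\rho(m-n)<1$, so $m-n$ is not forbidden. Thus $X$ contains the distinct points $0$ and $\varphi_{1/2}$.

**Uniform rigidity.** By (L), $d(\sigma^{q_k}x,x)\le\rho(q_k)\le1/k$ for all $x\in X$.

**Proximality.** Let $x\in X\setminus\{0\}$ and choose $m$ with $x(m)>0$. Fix $i\in\mathbb Z$. By $(*)$, the integer $t_k+i-m$ is forbidden for all large odd $k$, and then $x(t_k+i)=0$ by (S). So $\sigma^{t_k}x\to0$ along the odd $k$. This also holds for $x=0$, so every pair is proximal.

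**Complete scrambling.** If $x\ne y$, then $d(\sigma^{q_k}x,\sigma^{q_k}y)\to d(x,y)>0$. With proximality, this shows that $X$ is scrambled.

**Weak mixing.** Call $x\in X$ *localized* if $\rho$ is bounded on $\operatorname{supp}x=\{n:x(n)>0\}$. Condition (L) is preserved by pointwise minima and maxima, and (S) is preserved by shrinking the support. So for any $x\in X$ the function $\min(x,\varphi_r)$ is a localized point of $X$. It tends to $x$ as $r\to\infty$, so localized points are dense.

Let $U,V\subset X$ be non-empty and open. Choose localized points $x\in U$ and $y\in V$, with $\rho\le r$ on both supports, and put

$$z_k=\max(x,\ \sigma^{-t_k}y).$$

Then $z_k$ satisfies (L), and its support is $\operatorname{supp}x\cup(t_k+\operatorname{supp}y)$. No difference within either part is forbidden. A difference between the two parts has the form $\pm(t_k+u)$ with $\rho(u)\le2r$. By $(*)$ it is not forbidden when $k\ge2r$ is even. So $z_k\in X$ for all large even $k$.

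For each fixed $i$ we have $\rho(i\pm t_k)\to\infty$. Since $x$ and $y$ are localized, it follows that $\sigma^{t_k}x\to0$ and $\sigma^{-t_k}y\to0$. Therefore

$$z_k\to x\qquad\text{and}\qquad\sigma^{t_k}z_k=\max(\sigma^{t_k}x,\ y)\to y.$$

Thus $\sigma^{t_k}U\cap V\ne\emptyset$ for all large even $k$. The times $t_k$ do not depend on $U$ and $V$, so one such time serves any two pairs of open sets. Hence $\sigma\times\sigma$ is transitive. ∎

## 3. Proof of Theorems B and C

For any system $(X,f)$ put

$$\delta_f=\inf_{n\ge1}\ \max_{u\in X}d(u,f^nu).$$

Then $\delta_f=0$ exactly when $f$ is uniformly rigid. (If the infimum $0$ is attained, then some $f^n$ is the identity.) So Theorems B and C both follow from the next statement, which also identifies the best $\delta$.

**Theorem 2.**

(a) *If $(X,f)$ has an invariant scrambled set $S$, then $f$ has a fixed point. If $S$ is $\delta$-scrambled, then $\delta\le\delta_f$.*

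(b) *If $(X,f)$ is non-trivial and transitive and has a fixed point, then it has a dense Mycielski invariant strongly scrambled set $S$ with $\limsup_nd(f^nx,f^ny)\ge\delta_f$ for all distinct $x,y\in S$.*

Part (a) and the use of a dense orbit in (b) follow [6]. The nested balls are the classical device behind Mycielski's theorem. One Cantor set will suffice, because we make it contain a point with dense orbit.

*Proof.* (a) For $x\in S$ the pair $(x,fx)$ is proximal. So the continuous function $u\mapsto d(u,fu)$ has infimum $0$, and it vanishes somewhere by compactness.

Now let $S$ be $\delta$-scrambled and let $n\ge1$. Two distinct fixed points of $f^n$ are never proximal, so some $x\in S$ has $f^nx\ne x$. Then

$$\delta\le\limsup_kd(f^kx,f^nf^kx)\le\max_ud(u,f^nu).$$

(b) Transitivity implies that $f$ is onto, and that $\bigcup_{n\ge N}f^{-n}V$ is dense for every $N$ and every non-empty open $V$. By Baire's theorem there is a point $z$ whose orbit $z_a=f^az$ ($a\ge0$) visits every non-empty open set infinitely often. The points $z_a$ are distinct. Otherwise $X$ would be a single periodic orbit containing a fixed point, and hence trivial.

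Let $R_k$ be the set of pairs $(x,y)$ with $x\ne y$ for which there are $l,m,n\ge k$ with

$$d(f^lx,f^ly)<\tfrac1k,\qquad d(f^mx,x)+d(f^my,y)<\tfrac1k,\qquad d(f^nx,f^ny)>\delta_f-\tfrac1k.$$

The sets $R_k$ are open and decreasing. It suffices to find a dense Mycielski invariant set whose pairs of distinct points lie in every $R_k$.

First, $(z_a,z_b)\in R_k$ whenever $a\ne b$. Indeed, for every $u\in X$ the orbit of this pair accumulates at $(f^au,f^bu)$. For the first inequality take $u$ to be a fixed point, and for the second take $u=z$. For the third take $u$ with $d(f^au,f^bu)\ge\delta_f$, which exists because $f$ is onto.

Put $B_\emptyset=X$. For each binary word $w$ of length $k\ge1$ we choose a closed ball $B_w$ of radius in $(0,1/k)$ inside $B_{w'}$, where $w'$ is $w$ without its last letter. We require that $B_{0\cdots0}$ be centred at $z$, and that

$$f^i(B_v)\times f^j(B_w)\subset R_k\quad\text{if }|v|=|w|=k,\ \ 0\le i,j\le k,\ \ (v,i)\ne(w,j).\tag{$**$}$$

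To do this at level $k$, choose centres $z_{a_w}$ in the interior of $B_{w'}$, with $a_{0\cdots0}=0$ and with any two of the indices $a_w$ differing by more than $k$. The integers $a_w+i$ with $0\le i\le k$ are then all distinct, so the centres satisfy $(**)$. Since $R_k$ is open, sufficiently small balls satisfy it too.

Taking $i=j=0$ shows that the balls of each level are disjoint. So $K=\bigcap_k\bigcup_{|w|=k}B_w$ is a Cantor set containing $z$. If $x,y\in K$ and $(x,i)\ne(y,j)$, then $(**)$ gives $(f^ix,f^jy)\in R_k$ for all large $k$, hence for all $k$. In particular each $f^i$ is injective on $K$, so $f^i(K)$ is a Cantor set.

The set $S=\bigcup_{i\ge0}f^i(K)$ is therefore Mycielski and invariant, and its pairs of distinct points lie in every $R_k$. It is dense because it contains the orbit of $z$. ∎

## 4. A by-product: the possible rigidity sequences

Donoso and Shao [5, Problem 1.3] asked for conditions under which a sequence is a uniform rigidity sequence of a non-periodic weakly mixing system. They also asked whether some measure-theoretic rigidity sequence fails to be a uniform rigidity sequence. Changing $\rho$ in Section 2 answers both questions.

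**Theorem 3.** *For a strictly increasing sequence $(n_k)$ of positive integers, the following are equivalent.*

1. *$n_k\to0$ in some translation-invariant metric on $\mathbb Z$.*
2. *$f^{n_k}\to\mathrm{id}$ uniformly for some weakly mixing, proximal homeomorphism $f$ of a compact metric space with more than one point.*
3. *$f^{n_k}\to\mathrm{id}$ uniformly for some homeomorphism $f$ of infinite order of a compact metric space.*

*Proof.* A non-trivial proximal homeomorphism has infinite order, so (2) implies (3). The metric $(m,n)\mapsto\max_xd(f^mx,f^nx)$ shows that (3) implies (1).

Assume (1). By the proof of Theorem 1, it suffices to find an unbounded, even, subadditive function $\rho$ with $0\le\rho(n)\le|n|$ and $\rho(n_k)\to0$. No other property of $\rho$ was used.

Let $D(n)$ be the distance from $n$ to $0$ in the given metric. The set $A=\{0,\pm1,\pm n_1,\pm n_2,\dots\}$ is compact in this metric. So are the increasing sets $A_l=A+\dots+A$ ($l$ summands), where $A_0=\{0\}$. But $\mathbb Z$ is countable and has no isolated point, so by Baire's theorem it is not compact. For each $h\ge1$ we can therefore choose an integer $s_h$ at distance $\varepsilon_h>0$ from $A_{h^2}$. Put

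$$\rho_h(n)=\inf\Big\{\frac lh+\frac h{\varepsilon_h}D(n-a):\ l\ge0,\ a\in A_l\Big\},\qquad\rho=\sup_{h\ge1}\rho_h.$$

Each $\rho_h$ is even and subadditive, and $\rho_h(n)\le|n|$ because $n\in A_{|n|}$. The same then holds for $\rho$.

For $n=s_h$, the first term in the infimum is at least $h$ if $l\ge h^2$, and the second is at least $h$ otherwise. So $\rho(s_h)\ge h$, and $\rho$ is unbounded. Finally,

$$\rho_h(n_k)\le\min\{1/h,\ hD(n_k)/\varepsilon_h\},$$

which gives $\rho(n_k)\to0$. ∎

A non-trivial weakly mixing homeomorphism has infinite order. So condition (1) characterizes the uniform rigidity sequences of such homeomorphisms, which answers the first question.

For the second, let $U$ be the Koopman operator of an invertible, non-periodic, probability-preserving system, with $U^{n_k}\to I$ strongly. For each $j\ge1$ choose a unit vector $g_j$ with $U^jg_j\ne g_j$. The metric

$$(m,n)\mapsto\sum_{j\ge1}2^{-j}\|U^mg_j-U^ng_j\|_2$$

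satisfies (1). (That rigidity sequences tend to $0$ in a Hausdorff group topology is known; see [3].) By Theorem 3, the whole sequence $(n_k)$ is a uniform rigidity sequence of a weakly mixing, completely scrambled system.
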